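\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the dual property]
{A short proof of the dual property of the maximal operator on weighted variable $L^p$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of A.~Lerner says that, for $1<p_-\le p_+<\infty$, the maximal operator $M$ is bounded on
$L^{p'(\cdot)}_{w^{-1}}$ whenever it is bounded on $L^{p(\cdot)}_w$. We give a short elementary proof, based on
averaging over consecutive generations of stopping cubes. It needs no $A_\infty$ assumption on the weight, and it
bounds the first norm of $M$ by the sharp power $p_+$ of the second.
\end{abstract}

\maketitle

\section{Introduction}

Let $p:{\mathbb R}^n\to[1,\infty)$ be measurable, with essential infimum $p_-$ and essential supremum $p_+$, and let
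$p'(x)=\frac{p(x)}{p(x)-1}$. By a weight we mean a function $w\ge0$ for which both $w(\cdot)^{p(\cdot)}$ and
$w(\cdot)^{-p'(\cdot)}$ belong to $L^1_{loc}$. The space $L^{p(\cdot)}_w$ is defined by the norm
$$\|f\|_{L^{p(\cdot)}_w}=\inf\left\{\lambda>0:\int_{{\mathbb R}^n}|f(x)w(x)/\lambda|^{p(x)}dx\le 1\right\}.$$
For a cube $Q$ with sides parallel to the axes, write $f_Q=\frac1{|Q|}\int_Qf$. The Hardy--Littlewood maximal
operator is
$$Mf(x)=\sup_{Q\ni x}|f|_Q,$$
and $\|M\|_X$ stands for its norm on a space $X$.

Suppose that $1<p_-\le p_+<\infty$. L.~Diening \cite{D} discovered that the boundedness of $M$ passes from
$L^{p(\cdot)}$ to $L^{p'(\cdot)}$. A.~Lerner \cite[Theorem~1.1]{L17} showed that it passes from $L^{p(\cdot)}_w$ to
$L^{p'(\cdot)}_{w^{-1}}$, provided that $w(\cdot)^{p(\cdot)}\in A_\infty$. His proof combines an $A_\infty$-type
criterion for Banach function spaces with several reverse H\"older estimates for the functions $(tw(x))^{p(x)}$.

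Recently Lerner \cite{L26} removed the $A_\infty$ assumption, by proving Z.~Nieraeth's conjecture \cite{N} that the
dual property holds in every $s$-concave Banach function space. This is the simplest earlier proof that we know.
It first establishes the Fefferman--Stein inequality for the sharp function, by means of a renorming of the space,
a corona decomposition of a tree of stopping cubes, and an iterated pruning estimate. The dual property is then
deduced from that inequality. (The criterion of \cite{GOR} is symmetric in the two spaces, but its proof relies on
\cite{L26}.)

The purpose of this note is to give a direct proof of the following statement, which contains
\cite[Theorem~1.1]{L17}.

\begin{theorem}\label{mr}
Let $1<p_-\le p_+<\infty$, and let $w$ be any weight. If $M$ is bounded on $L^{p(\cdot)}_w$, then it is bounded on
$L^{p'(\cdot)}_{w^{-1}}$, and
\begin{equation}\label{bound}
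\|M\|_{L^{p'(\cdot)}_{w^{-1}}}\le 4\cdot 18^n\big(8\|M\|_{L^{p(\cdot)}_w}\big)^{p_+}.
\end{equation}
\end{theorem}

The qualitative assertion is \cite[Corollary~1.5]{L26}. Our contribution is the proof, together with the bound
(\ref{bound}). The proof uses no sharp function, corona decomposition, renorming or theory of $A_p$ weights. We
dominate the maximal function by a sum of $N$ pieces and estimate each piece by duality, up to an error of relative
size $1/N$. Reassembling the pieces costs only $N^{1-1/p_+}$, so for large $N$ the error can be absorbed.

Several ingredients are borrowed. The stopping cubes are the classical principal cubes. They are also used in
\cite{L26}, as are the geometric summation along them and the grouping of their generations into residue classes,
which serves there to increase lacunarity. Cutting a cube at a fixed depth and absorbing the deep part is the scheme
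of \cite[Theorem~3.1]{L17}, and the way we move $M$ onto the test function goes back to Fefferman and Stein
\cite{FS}. The step that replaces the remaining arguments of \cite{L17,L26} is the average (\ref{aver}) over the
depth of the cut. It was suggested by the proof of Stein's $L\log L$ theorem \cite{S}.

Section 2 recalls standard facts, and Sections 3 and 4 contain the proof. In Section 5 we observe that the same
argument settles the case of $s$-concave spaces, and that the exponent in (\ref{bound}) is sharp.

\section{Preliminaries}

\subsection{Variable $L^p$ spaces}
Under the assumptions of Theorem \ref{mr}, put
$$X=L^{p(\cdot)}_w,\quad Y=L^{p'(\cdot)}_{w^{-1}},\quad s=p_+,\quad
\varrho(g)=\int_{{\mathbb R}^n}|g(x)/w(x)|^{p'(x)}dx.$$
The following basic properties can be found in \cite[Chapter 3]{DHHR}. We have $\|g\|_Y\le1$ if and only if
$\varrho(g)\le1$, and $\|g\|_Y=1$ if and only if $\varrho(g)=1$. If $0\le g_m\uparrow g$, then
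$\|g_m\|_Y\uparrow\|g\|_Y$ (the Fatou property). H\"older's inequality takes the form
\begin{equation}\label{hold}
\int_{{\mathbb R}^n}|gh|\le 2\|g\|_Y\|h\|_X.
\end{equation}
By the definition of a weight, bounded functions with compact support lie in $X$ and in $Y$. Hence
$X,Y\subset L^1_{loc}$, by (\ref{hold}).

We need two more inequalities. For non-negative $g,g_1,\dots,g_N\in Y$,
\begin{equation}\label{dual}
\|g\|_Y\le\sup_{h\ge0,\ \|h\|_X\le1}\int_{{\mathbb R}^n}gh
\end{equation}
and
\begin{equation}\label{max}
\big\|\max_ig_i\big\|_Y\le N^{1-1/s}\max_i\|g_i\|_Y.
\end{equation}
For (\ref{dual}), normalize $\|g\|_Y=1$ and take $h=g^{p'(\cdot)-1}w^{-p'(\cdot)}$; then
$\int(hw)^{p(\cdot)}=\int gh=\varrho(g)=1$. For (\ref{max}), normalize $\max_i\|g_i\|_Y=1$. Since
$(1-1/s)p'(x)\ge1$ a.e.,
$$\varrho\big(N^{1/s-1}\max_ig_i\big)\le\frac1N\sum_{i=1}^N\varrho(g_i)\le1.$$

\subsection{Dyadic grids}
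For $t\in\{0,\frac13,\frac23\}^n$, consider the dyadic grid
$${\mathscr D}_t=\big\{2^k\big([0,1)^n+j+(-1)^kt\big):k\in{\mathbb Z},\ j\in{\mathbb Z}^n\big\}.$$
Two cubes of the same grid are nested or disjoint. By the well-known one-third trick (see
\cite[Lemma~2.5]{HLP}), every cube lies in a cube of one of these $3^n$ grids whose side is at most six times as
long. Thus, with the notation $M_{\mathcal F}f=\sup_{Q\in{\mathcal F}}|f|_Q\chi_Q$ for a family of cubes
${\mathcal F}$,
\begin{equation}\label{grids}
Mf\le6^n\sum_tM_{{\mathscr D}_t}f.
\end{equation}

\section{Proof of Theorem \ref{mr}}

The theorem rests on the next lemma, in which neither the exponent nor the weight appears.

\begin{lemma}\label{key}
Let ${\mathcal F}$ be a finite subfamily of a dyadic grid, let $0\le f\in L^1_{loc}$, and let $N\in{\mathbb N}$.
There are bounded, compactly supported functions $F_1,\dots,F_N\ge0$, with sum $F$, such that
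\begin{equation}\label{point}
\tfrac12M_{\mathcal F}f\le F\le2\max_iF_i
\end{equation}
and, for every $i$ and every $0\le h\in L^1_{loc}$,
\begin{equation}\label{pair}
\int_{{\mathbb R}^n}F_i\,h\le\int_{{\mathbb R}^n}\Big(f+\frac FN\Big)Mh.
\end{equation}
\end{lemma}

We prove it in Section 4, after deriving the theorem.

\begin{proof}[Proof of Theorem \ref{mr}]
Let $K=\|M\|_X\ge1$, and choose an integer $N$ with
$$(8K)^s\le N\le2(8K)^s.$$
Apply Lemma \ref{key} to $0\le f\in Y$ and a finite family ${\mathcal F}\subset{\mathscr D}_t$. By (\ref{dual}),
(\ref{pair}) and (\ref{hold}),
$$\|F_i\|_Y\le2K\Big(\|f\|_Y+\frac1N\|F\|_Y\Big)\qquad(1\le i\le N).$$
Hence, by (\ref{point}) and (\ref{max}),
$$\|F\|_Y\le4KN^{-1/s}\big(N\|f\|_Y+\|F\|_Y\big)\le\frac N2\|f\|_Y+\frac12\|F\|_Y.$$
As $F$ is bounded and compactly supported, $\|F\|_Y$ is finite. Therefore $\|F\|_Y\le N\|f\|_Y$, and so
$$\|M_{\mathcal F}f\|_Y\le2N\|f\|_Y.$$
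Letting ${\mathcal F}$ increase to ${\mathscr D}_t$ and using the Fatou property, we get the same bound for
$M_{{\mathscr D}_t}f$. Now (\ref{grids}) gives (\ref{bound}).
\end{proof}

\section{Proof of Lemma \ref{key}}

Run through the cubes of ${\mathcal F}$ from the largest to the smallest. Select a cube $R$ unless
$f_R\le2f_Q$ for some previously selected $Q\supset R$. The family ${\mathcal S}$ of selected cubes has two
properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item every $R\in{\mathcal F}$ lies in some $Q\in{\mathcal S}$ with $f_R\le2f_Q$;
\item if $R,Q\in{\mathcal S}$ and $R\subsetneq Q$, then $f_R>2f_Q$.
\end{enumerate}
For $k\ge1$, let ${\mathcal S}_k$ consist of the cubes of ${\mathcal S}$ that lie in exactly $k$ cubes of
${\mathcal S}$, counting themselves. The cubes of ${\mathcal S}_k$ are pairwise disjoint, and each cube of
${\mathcal S}_{k+1}$ lies in one of them. Set
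$$\Omega_k=\bigcup_{Q\in{\mathcal S}_k}Q,\qquad u_k=\sum_{Q\in{\mathcal S}_k}f_Q\chi_Q,\qquad
F_i=\sum_{k\equiv i\ (\mathrm{mod}\ N)}u_k.$$
Then the sets $\Omega_k$ decrease, and $F=\sum_ku_k=\sum_{Q\in{\mathcal S}}f_Q\chi_Q$.

The first inequality in (\ref{point}) follows from (a). For the second, let $x\in\Omega_1$, and let $Q$ be the
smallest cube of ${\mathcal S}$ containing $x$. By (b),
$$F(x)\le\big(1+\tfrac12+\tfrac14+\cdots\big)f_Q\le2\max_iF_i(x).$$
Outside $\Omega_1$ we have $F=0$.

To prove (\ref{pair}), let $Q\in{\mathcal S}_k$ and $k\le j<k+N$. The set $Q\cap\Omega_j$ is a disjoint union of
cubes of ${\mathcal S}_j$, and on each of them $f$ and $u_j$ have the same integral. Hence
$$\int_Qf=\int_{Q\setminus\Omega_j}f+\int_Qu_j\le\int_Q\big(f\chi_{\Omega_k\setminus\Omega_{k+N}}+u_j\big).$$
Averaging over the $N$ values of $j$, we obtain
\begin{equation}\label{aver}
\int_Qf\le\int_Qv_k,\qquad\text{where}\quad
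v_k=f\chi_{\Omega_k\setminus\Omega_{k+N}}+\frac1N\sum_{j=k}^{k+N-1}u_j.
\end{equation}
Since $h_Q\le Mh$ on $Q$, it follows that
$$\int_{{\mathbb R}^n}u_kh=\sum_{Q\in{\mathcal S}_k}h_Q\int_Qf\le\int_{{\mathbb R}^n}v_k\,Mh.$$
Sum this over $k\equiv i\pmod N$. For these $k$ the sets $\Omega_k\setminus\Omega_{k+N}$ are pairwise disjoint, and
so are the blocks of indices $\{k,\dots,k+N-1\}$. Thus the corresponding $v_k$ add up to at most $f+F/N$, which
proves (\ref{pair}).\qed

\section{Concluding remarks}

\subsection{Concave Banach function spaces}
Let now $X$ be a Banach function space over ${\mathbb R}^n$, in the sense of \cite{L17} or \cite{L26}. Its associate
space $X'$ has the norm $\|g\|_{X'}=\sup_{\|h\|_X\le1}\int|gh|$. We say that $X$ satisfies a lower $s$-estimate with
constant $C\ge1$ if
$$\Big(\sum_{i=1}^N\|h\chi_{E_i}\|_X^s\Big)^{1/s}\le C\|h\|_X$$
for all $h\in X$, all $N$ and all pairwise disjoint measurable sets $E_1,\dots,E_N$. Every $s$-concave space does,
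so the following is a quantitative form of \cite[Corollary~1.4]{L26}.

\begin{theorem}\label{bfs}
Let $1<s<\infty$, and let $X$ satisfy a lower $s$-estimate with constant $C$. If $M$ is bounded on $X$, then
$$\|M\|_{X'}\le4\cdot18^n\big(4C\|M\|_X\big)^s.$$
\end{theorem}

\begin{proof}
Let $K=\|M\|_X$, and let $Q$ be a cube. For a non-zero $h\in X$, the function $Mh$ is bounded away from zero on $Q$,
so $\chi_Q\in X$. Also, $|h|_Q\|\chi_Q\|_X\le K\|h\|_X$ for all $h\in X$, so $\chi_Q\in X'$. In particular,
$X,X'\subset L^1_{loc}$. For $Y=X'$, the inequalities (\ref{dual}) and (\ref{hold}), the latter with constant $1$,
hold by definition, and the Fatou property holds by monotone convergence.

Given non-negative $g_1,\dots,g_N\in X'$, partition ${\mathbb R}^n$ into sets $E_i$ such that $\max_jg_j=g_i$ on
$E_i$. For $\|h\|_X\le1$,
$$\int_{{\mathbb R}^n}|h|\max_ig_i\le\sum_{i=1}^N\|g_i\|_{X'}\|h\chi_{E_i}\|_X\le CN^{1-1/s}\max_i\|g_i\|_{X'}.$$
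This is (\ref{max}) with an extra factor $C$. The argument of Section 3 now applies with
$(4CK)^s\le N\le2(4CK)^s$.
\end{proof}

\subsection{Sharpness of the exponent}
The power $p_+$ in (\ref{bound}) cannot be lowered, even when $p(\cdot)\equiv p$ is constant. We test it on power
weights, as in \cite{B}. For $0<\delta<1$, let $v(x)=|x|^{-n(1-\delta)}$ and $w=v^{1/p}$. Then
$Mv\le c_n\delta^{-1}v$, so the inequality $\int(Mh)^pv\le c_{n,p}\int|h|^pMv$ of \cite{FS} gives
$$\|M\|_{L^p_w}\le c'_{n,p}\,\delta^{-1/p}.$$
On the other hand, if $B$ is the unit ball, then $f=v\chi_B$ belongs to $L^{p'}_{w^{-1}}$, and for $x\in B$,
$$Mf(x)\ge\frac1{(2|x|)^n}\int_{|y|<|x|}v(y)\,dy=c'_n\delta^{-1}f(x).$$
Hence $\|M\|_{L^{p'}_{w^{-1}}}\ge c'_n\delta^{-1}$. Letting $\delta\to0$ shows that no power smaller than $p$ is
possible.

\end{document}
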